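\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cD{\mathcal{D}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

\title{{\Large\bf Novikov equations for commuting differential operators of orders $3,m,l$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Novikov equations for a third order operator commuting with operators of arbitrary orders $m$ and $l$ from the two non-zero classes modulo 3. Their solution variety has exactly $g+1$ irreducible components, where $g$ is the number of gaps of the monoid generated by $3,m,l$. We describe the components, prove that they are rational, and find on each of them a Hamiltonian form and a separation of variables. For an operator of any order $n\ge3$ and any monoid, we prove that there are at least $g+1$ components.
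\end{abstract}

\section{Introduction}

A commutative ring of ordinary differential operators can be given by an algebraic curve with a sheaf on it, or by a solution of the ODEs that express commutativity. These ODEs are called Novikov equations. For rings of rank 1 the passage from curves to solutions is classical \cite{Kr,Dr,Mum}. It produces the solutions one at a time and does not tell which families they form.

The orders of the operators in a ring of rank 1 form a monoid with finitely many gaps. If the monoid has two generators, the Novikov equations are a stationary Gelfand--Dickey flow and the spectral curve is plane. For a third order operator this case is treated in \cite{DGU,FMT,BS}; see also \cite{Zh}.

With three generators the system is overdetermined. Centralizers and space spectral curves of given operators are computed in \cite{RZ,JR}, and $\sigma$-functions of cyclic trigonal curves with such monoids are constructed in \cite{KMP}. As far as we know, the families of solutions have been determined only for the orders 3,4,5. For these orders Shabat, Sokolov and Tsiganov \cite{SST} found by elimination two families of non-constant solutions, of genera 2 and 1, and separated the variables for the first one. They left open the geometric meaning of the second family and the case of other monoids.

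We settle these questions for all monoids that contain 3. Instead of eliminating derivatives, we attach two integers to a solution: the genus $g_-$ of the centralizer and the genus $g_+$ of the ring generated by the given operators.

In Section 2 we show that, for any monoid with $g$ gaps, each of the closed sets
$$Z_h=\{g_-\le h\le g_+\},\qquad h=0,\dots,g,$$
contains a component that lies in no other $Z_{h'}$. Our main result is Theorem \ref{main}: for the orders $3,m,l$ with $m<l$, the sets $Z_h$ are exactly the irreducible components, and
$$\dim Z_h=m+\lfloor l/3\rfloor+1+h.$$
All solutions are covered, including those with singular spectral curves.

In Section 3 we find a polynomial Poisson bracket on the variety of commutative rings with a given monoid $\langle3,m,l\rangle$. We separate the variables and express the coefficients of the third order operator through them. This integrates the Novikov equations on every component. At the end we recover the separation of \cite{SST} and work out the orders 3,5,7.

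Several of our tools are known. Cubic rings are described by binary cubic forms, following Delone and Faddeev \cite{Mir,Wood}, and the factorization in Lemma \ref{passive} is close to the description of their modules by pairs of matrices in \cite{Bh}. Lax matrices with rank one residues, their $r$-matrix bracket, and the use of the poles of an eigenvector as Darboux coordinates come from \cite{RS,AHH,Skl}. Such matrices also occur for restricted soliton flows \cite{AR}. The new point in this part is that they parametrize a whole component of the overdetermined system.

\section{Passive form and irreducible components}

Consider the operator
$$L=D^n+u_2D^{n-2}+\dots+u_n,\qquad D=\frac{\dd}{\dd x},\qquad u_j\in\C[[x]],\qquad n\ge3.$$
By Schur's theorem, an operator commuting with $L$ is a Laurent series in $L^{-1/n}$ with constant coefficients. Replacing $L^{1/n}$ by $z$, we regard the centralizer $\cZ(L)$ as a subring of $\C((z^{-1}))$. The order becomes the degree in $z$, and $L$ becomes $\lambda=z^n$.

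Fix positive integers $w_i\equiv i \pmod n$, $i=1,\dots,n-1$. Let $O_w$ be the union of the progressions $n\N$ and $w_i+n\N$, where $0\in\N$. Let $O$ be the monoid generated by $O_w$, and let $g$ be the number of its gaps. Every monoid that contains $n$ and has finitely many gaps equals $O_w$ for a suitable $w$. The Novikov equations are
\begin{equation}\label{nov}
[L,M_i]=0,\qquad M_i=(L^{w_i/n})_++\sum_{j<w_i,\ j\in\N\setminus O_w}c_{ij}\,(L^{j/n})_+ ,
\end{equation}
with constant $c_{ij}$. We denote by $\cN$ the set of their solutions $(L,c)$.

Any monic operators of orders $w_i$ commuting with $L$ are brought to the form \eqref{nov} by subtracting multiples of $L^k$ and $L^kM_j$. So a point of $\cN$ is the same as a pair $(L,\cE)$, where $\cE\subset\cZ(L)$ is a $\C[L]$-module that contains 1 and whose set of orders is $O_w$. This module need not be a ring.

For a subspace $\cE\subset\cZ(L)$, let $g(\cE)$ be the number of elements of $\N$ that are not orders of its elements. If $\cE\subset\cE'$, then $\dim\cE'/\cE=g(\cE)-g(\cE')$. For a ring $B$, the number $g(B)$ is the arithmetic genus of the spectral curve, that is, of $\operatorname{Spec}B$ completed by one smooth point $\infty$. We call $B$ smooth if this curve is smooth.

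\subsection{Matrix form}

Put $\Lambda=E_{12}+\dots+E_{n-1,n}+\lambda E_{n1}$ and assign the order $nk+j-i$ to $\lambda^kE_{ij}$. The polynomial matrices of negative order are the constant strictly lower triangular ones. Let $\cX_m$ be the affine space of polynomial matrices
$$X(\lambda)=\Lambda^m+\text{terms of order}<m.$$
The group $G$ of constant lower unitriangular matrices acts on $\cX_m$ by conjugation.

For $\Psi=(\psi,\psi',\dots,\psi^{(n-1)})^T$, the equation $L\psi=\lambda\psi$ reads $\Psi'=U\Psi$ with the companion matrix $U$. An operator $M\in\cZ(L)$ acts on $\Psi$ by a polynomial matrix $X_M(x,\lambda)$, and $X_M'=[U,X_M]$. The next lemma is a form of the Krichever--Sato correspondence \cite{Dr,Mum,Mul}.

\begin{lemma}\label{sato}
Let $m$ be coprime to $n$. Each $G$-orbit in $\cX_m$ contains $X_M(0,\lambda)$ for exactly one commuting pair $(L,M)$ with $M$ monic of order $m$. The Taylor coefficients of $L$ and $M$ are polynomial functions of $X\in\cX_m$. The ring $\cZ(L)$ is identified with the ring of polynomial matrices commuting with $X$.
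\end{lemma}

\begin{proof}
After conjugation by $\diag(1,z,\dots,z^{n-1})$, the matrix $z^{-m}X$ is a series in $z^{-1}$ whose constant term is a cyclic permutation matrix. Its spectrum is simple. Hence $X$ has a unique eigenvalue $\mu=z^m+\cdots$, with an eigenvector $(\Psi_1,\dots,\Psi_n)^T$, $\Psi_1=1$, $\Psi_j=z^{j-1}+\cdots$. The coefficients of these series are polynomial in $X$. The space
$$W=\C[\lambda]\Psi_1+\dots+\C[\lambda]\Psi_n$$
is complementary to $z^{-1}\C[[z^{-1}]]$, and giving the pair $(W,\mu)$ is equivalent to giving the orbit of $X$.

There is a unique series $\psi=\exp(xz)(1+O(z^{-1}))$ whose Taylor coefficients in $x$ lie in $W$. They are found by a triangular recursion, so they are polynomial in $X$. By Sato's theorem, $yW\subset W$ holds for $y\in\C((z^{-1}))$ if and only if $y\psi=A\psi$ for a differential operator $A$. Taking $y=\lambda,\mu$ gives $L,M$. Conversely, a commuting pair has a unique eigenfunction of this form with $\psi(0,z)=1$, and $\Psi_j=\psi^{(j-1)}(0,z)$ is the above eigenvector of $X_M(0,\lambda)$. Finally, the polynomial matrices commuting with $X$ are the multiplications by the elements of $\C(\lambda,\mu)$ that preserve $W$.
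\end{proof}

Apply the lemma to $M_1$. All Taylor coefficients of a solution of \eqref{nov} are then polynomials in finitely many of them and the $c_{ij}$. Thus $\cN$ is an affine variety, which we take with its reduced structure.

We also use Krichever's description of the smooth case \cite{Kr}. Let $B\ni\lambda$ be a smooth ring with spectral curve $\Gamma$ of genus $h$. It is integrally closed, so $B\subset\cZ(L)$ implies $B=\cZ(L)$. The operators $L$ with this centralizer correspond bijectively to the effective non-special divisors $\cD$ of degree $h$ on $\Gamma\setminus\infty$, by the rule
\begin{equation}\label{krich}
W=H^0(\Gamma\setminus\infty,\mathcal O(\cD)).
\end{equation}
Since $H^1(\mathcal O(\cD+j\infty))=0$ for $j\ge-1$, the space $W$, and with it $L$, varies regularly in families of such data.

\subsection{General monoids}

For a point of $\cN$ put
$$g_-=g(\cZ(L)),\qquad g_+=g(\C[L,M_1,\dots,M_{n-1}]).$$
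Then $0\le g_-\le g_+\le g$. We define
$$Z_h=\{g_-\le h\le g_+\},\qquad Z_h^\circ=\{g_-=g_+=h\},\qquad h=0,\dots,g.$$

\begin{lemma}\label{generate}
If the orders of $\cZ(L)$ include $O_w$, then there is a point $(L,\cE)\in\cN$ such that $\cE$ generates the ring $\cZ(L)$.
\end{lemma}

\begin{proof}
Let $A_0=1,A_1,\dots,A_{n-1}$ be a $\C[\lambda]$-basis of $\cZ(L)$ with orders $w_i'\equiv i$. Then $w_i'\le w_i$. Fix $i\ge1$. The $\C(\lambda)$-span of the $A_j$ with $j\ne i$ is not a subfield, because $n-1$ does not divide $n$. So some product $A_jA_k$ with $j,k\ne i$ contains $A_i$ with a non-zero coefficient $\pi_i(\lambda)$.

Choose pairwise coprime monic polynomials $\rho_i$ of degrees $(w_i-w_i')/n$ with $\rho_i$ coprime to $\pi_i$. Put $\rho_0=1$ and let $\cE$ be spanned by the $\rho_iA_i$. The ring generated by $\cE$ contains $\rho_j\rho_k\big(\prod_{s\ne i}\rho_s\big)A_jA_k$. Modulo $\cE$, this is $A_i$ times a polynomial coprime to $\rho_i$. The ring also contains $\rho_iA_i$, hence it contains $A_i$.
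\end{proof}

Let $O_h$ be the monoid whose gaps are the $h$ smallest gaps of $O$.

\begin{theorem}\label{lower}
For any $n\ge3$ and any $w$, the sets $Z_0,\dots,Z_g$ are closed and cover $\cN$. Each $Z_h^\circ$ is open in $\cN$ and contains a point at which the orders of $\cZ(L)$ form $O_h$. In particular, $\cN$ has at least $g+1$ irreducible components.
\end{theorem}

\begin{proof}
The quotient $\cZ(L)/\cE$ is the space of the combinations $\sum_{j\in\N\setminus O_w}\gamma_j(L^{j/n})_+$ that commute with $L$. It is the kernel of a linear system whose coefficients are regular on $\cN$, so $\{g_-\le h\}$ is closed. The quotient $\C[L,M_1,\dots,M_{n-1}]/\cE$ is spanned by the classes of monomials in the generators. Their coordinates $\gamma_j$ are regular on $\cN$, so $\{g_+\ge h\}$ is closed. Thus $Z_h$ is closed and $Z_h^\circ$ is open.

Let $A\subset\C[z]$ be spanned by the $z^j$, $j\in O_h$. All gaps of a monoid with $h$ gaps are less than $2h$, so $A$ has exactly $h$ monomials of degree less than $2h$. Choose non-zero points $z_1,\dots,z_h$ at which these monomials have a non-degenerate matrix of values. The ideal $I\subset A$ of these points is invertible, and its orders are $2h,2h+1,\dots$ In a monic $\C[\lambda]$-basis of $I$ with orders $2h,\dots,2h+n-1$, multiplication by $z^{w_1}$ is a matrix from $\cX_{w_1}$. By Lemma \ref{sato} it gives an operator $L$ with $\cZ(L)=\operatorname{End}_AI=A$. Lemma \ref{generate} now gives a point of $Z_h^\circ$. Disjoint non-empty open sets meet different components.
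\end{proof}

For the orders $n,n+1,\dots,2n-1$, which are 3,4,5 when $n=3$, one component of each genus can be described for all $n$.

\begin{proposition}\label{ordinary}
Let $w_i=n+i$ and $1\le h\le n-1$. Then $\cN$ has a component of dimension $3h+(n-1)(n-h)$ whose general spectral curve is a general curve of genus $h$. For $n\ge25$ some components are not unirational.
\end{proposition}

\begin{proof}
A solution with a smooth centralizer of genus $h$ is given by the following data:
\begin{itemize}
\item a curve, a point with $H^1(\mathcal O((n-1)\infty))=0$, and a non-zero tangent vector at it ($3h-1$ parameters);
\item a monic function $\lambda$ of order $n$ ($n-h$ parameters);
\item the normalized functions $M_i$ ($n-h-1$ parameters each);
\item a non-special divisor ($h$ parameters).
\end{itemize}
These data form an irreducible family of the stated dimension. By Lemma \ref{generate} it meets $Z_h^\circ$. Over $Z_h^\circ$ the centralizers form a flat family, so their smoothness is an open condition. Hence our family contains a non-empty open subset of $\cN$, and its closure is a component. This component dominates the moduli space $\mathcal M_h$, which is of general type for $h\ge24$ \cite{HM,EH}.
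\end{proof}

\subsection{Passive form for a third order operator}

From now on $n=3$ and $L=D^3+pD+q$. We denote the two other operators by $M,N$ and their orders by $m<l$.

In this subsection $l\le2m$, which means that $O_w$ is a monoid. Put
$$d=l-m,\qquad e=\frac{2m-l}{3},\qquad\text{so that}\qquad m=3e+d,\quad l=3e+2d,\quad g=\frac{m+l}{3}-1.$$
The set $\cR_{m,l}=Z_g$ consists of the solutions for which $\cE$ is a ring.

In such a ring we add to $M$ and $N$ polynomials in $\lambda$ of smaller orders so that $MN\in\C[\lambda]$. Associativity then forces the multiplication table
\begin{equation}\label{table}
M^2=f_0N-f_1M-f_0f_2,\qquad MN=-f_0f_3,\qquad N^2=f_2N-f_3M-f_1f_3
\end{equation}
with $f_i\in\C[\lambda]$. Comparing orders, we get
\begin{equation}\label{degs}
f_0=\lambda^e+\cdots,\qquad 3\deg f_1<m,\qquad 3\deg f_2<l,\qquad f_3=-\lambda^{e+d}+\cdots.
\end{equation}
The function $\xi=M/f_0=-f_3/N$ satisfies
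\begin{equation}\label{curve}
f(\lambda,\xi)\overset{\rm def}{=}f_0\xi^3+f_1\xi^2+f_2\xi+f_3=0 .
\end{equation}
Conversely, for any polynomials \eqref{degs}, the root $\xi=z^d+\cdots$ of \eqref{curve} defines a ring with the table \eqref{table} and the monoid $O$. The ring is smooth exactly when \eqref{curve} defines a smooth curve in $\C\times\mathbb P^1$, and this curve is then its spectrum \cite{Mir,Wood}. An example is $f=f_0\xi^3+f_3$ with $f_0f_3$ square-free.

The remaining freedom is $N\mapsto N-\tau(\lambda)M$ with $3\deg\tau<d$, followed by the above additions. It replaces $\xi$ by $\xi+\tau$ and $f_1$ by $f_1-3\tau f_0$. On $\cR_{m,l}$ we remove it by the condition
\begin{equation}\label{norm}
\deg f_1<e .
\end{equation}
Then $f$ has $m+\lfloor l/3\rfloor+1$ free coefficients, and they are regular functions on $\cR_{m,l}$.

We work with the matrix $\Xi=X_M/f_0$ of multiplication by $\xi$. Let $\cY$ be the variety of pairs $(f_0,\Xi)$ such that
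\begin{itemize}
\item $f_0$ is a monic polynomial of degree $e$;
\item $X=f_0\Xi$ lies in $\cX_m$, and $\deg\tr X<e$;
\item every minor of $\Xi$ becomes a polynomial after multiplication by $f_0$.
\end{itemize}

\begin{lemma}\label{passive}
We have $\cR_{m,l}=\cY/G$. A dense subset of $\cY$ is formed by the pairs
\begin{equation}\label{lax}
f_0=\prod_{i=1}^e(\lambda-a_i),\qquad \Xi=\Xi_++\sum_{i=1}^e\frac{\varphi_i\chi_i^T}{\lambda-a_i},
\end{equation}
where the $a_i$ are distinct, $\varphi_i,\chi_i\in\C^3$ are arbitrary, and $\Xi_+\in\cX_d$ is traceless. Consequently, $\cR_{m,l}$ is irreducible and its general ring is smooth.
\end{lemma}

\begin{proof}
By \eqref{table}, the characteristic polynomial of $X=X_M$ is $\mu^3+f_1\mu^2+f_0f_2\mu+f_0^2f_3$. Hence $\adj X=f_0X_N$ and $\det X=-f_0^2f_3$, so $(f_0,\Xi)\in\cY$. Conversely, a point of $\cY$ gives a pair $(L,M)$ by Lemma \ref{sato}. The polynomial matrix $\adj X/f_0$ gives a monic operator $N\in\cZ(L)$ of order $l$, and \eqref{table} holds with $f=f_0\det(\xi-\Xi)$. Both constructions are regular, since we divide only by monic polynomials.

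If $f_0$ has simple roots, the condition on the minors says that $X$ has rank at most 1 at each root. Such points are exactly the pairs \eqref{lax}. We show that they are dense.

Take any point of $\cY$ and write the Smith form
$$\Xi=C_1\diag(\varepsilon_1/\delta_1,\ \varepsilon_2/\delta_2,\ \varepsilon_3/\delta_3)\,C_2,$$
where $C_1,C_2\in GL_3(\C[\lambda])$ and the fractions are reduced. The least common denominator of all minors of $\Xi$ is $\delta_1\delta_2\delta_3$, so this product divides $f_0$. For
$$T=\diag\big(f_0/(\delta_2\delta_3),\ \delta_2,\ \delta_3\big)\,C_1^{-1}$$
the matrix $Y=T\Xi$ is polynomial. After row operations we may assume that $T$ is triangular with monic diagonal entries. Then
$$\det T=f_0,\qquad X=\adj(T)\,Y.$$

Perturb the lower coefficients of the diagonal entries of $T$ so that $f_0^\epsilon=\det T^\epsilon$ has simple roots for small $\epsilon\ne0$. Put
$$X^\epsilon=X+\big(\text{the remainder of }\adj(T^\epsilon)Y-X\text{ modulo }f_0^\epsilon\big).$$
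The remainder vanishes at $\epsilon=0$ and has degree less than $e$. Its order is therefore at most $3e-1<m$. So $X^\epsilon\in\cX_m$ and $\deg\tr X^\epsilon<e$. At a root of $f_0^\epsilon$ the matrix $X^\epsilon$ equals $\adj(T^\epsilon)Y$, which has rank at most 1. This proves density.

The family \eqref{lax} is irreducible. Smoothness of the ring is an open condition, and smooth rings occur by \eqref{krich} and the example above.
\end{proof}

\subsection{The $g+1$ cases}

Now let $m<l$ be any positive integers from the two non-zero classes modulo 3. In this generality $g=\min\{(m+l)/3-1,\ m-1\}$.

\begin{theorem}\label{main}
The irreducible components of $\cN$ are exactly $Z_0,\dots,Z_g$, and
$$\dim Z_h=m+\lfloor l/3\rfloor+1+h.$$
At a general point of $Z_h$, the operators $L,M,N$ generate $\cZ(L)$, this ring is smooth, and its monoid is $O_h$. If $m'<l'$ are the smallest elements of $O_h$ in the two non-zero classes, then $Z_h$ is birational to the product of $\cR_{m',l'}$ and the affine space of the constants $c_{ij}$ with $j\in O_h$.
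\end{theorem}

\begin{proof}
Let $Z_h^{\rm sm}\subset Z_h$ be the set where $\cZ(L)$ is smooth of genus $h$.

\smallskip
\emph{Step 1. At each point of $Z_h$ there is a ring $B$ of genus $h$ with $\cE\subset B\subset\cZ(L)$.}

Join $\C[L,M,N]$ to $\cZ(L)$ by a maximal chain of rings. It suffices to show that each step $B_1\subset B_2$ has codimension 1. Let $\mathfrak m\subset B_1$ be a maximal ideal in the support of $B_2/B_1$. By Nakayama's lemma the ring $B_1+\mathfrak mB_2$ differs from $B_2$, so it equals $B_1$. Hence $\mathfrak mB_2=\mathfrak m$, and the finite-dimensional algebra $B_2/\mathfrak m$ has no proper subalgebra other than $\C$. It contains a non-trivial idempotent or a non-zero element with zero square. Its dimension is therefore 2.

\smallskip
\emph{Step 2. The set $Z_h^{\rm sm}$ is dense in $Z_h$.}

Take a point of $Z_h$ and a ring $B$ from Step 1. Then $(L,B)$ is a point of some $\cR_{m',l'}$. Express $M,N$ through the basis $1,M',N'$ of $B$ with coefficients in $\C[\lambda]$. Keep these coefficients fixed and move $(L,B)$ in $\cR_{m',l'}$. The leading terms of $M,N$ do not change, so we get a regular map $\cR_{m',l'}\to Z_h$ whose image contains our point. By Lemma \ref{passive}, it sends a dense subset into $Z_h^{\rm sm}$.

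\smallskip
\emph{Step 3. The set $Z_h^{\rm sm}$ is irreducible.}

The monoid of $B$ varies on this set, so we fix $\cE$ and move $B$ around it. Let $K=\C(\lambda)$ and $V_K=Kz\oplus Kz^2=\C(z)/K$, with the order given by the degree in $z$. Put
$$V_0=\C[\lambda]z^m\oplus\C[\lambda]z^l,\qquad s=\frac{m+l}{3}-1-h.$$
The $\C[\lambda]$-modules $V$ with $V_0\subset V\subset V_K$ and $\dim V/V_0=s$ form a Quot variety $Q$. It is irreducible of dimension $2s$. Indeed, $V$ is obtained from $V_0$ by $s$ extensions of length one, each parametrized by a $\mathbb P^1$-bundle over $\C$, and a general $V$ is obtained in finitely many ways.

Each $V$ has a basis $v_1=z^{m'}+\cdots$, $v_2=z^{l'}+\cdots$ with $m'<l'$ and $m'+l'=3(h+1)$. The inequality $l'\le2m'$ means that $V$ has no non-zero element of order at most $h$. It therefore defines an open subset $Q^\circ\subset Q$.

We use the Delone--Faddeev correspondence \cite{Mir,Wood}. Cubic $\C[\lambda]$-algebras $B$ with a given identification $B/\C[\lambda]=V$ correspond bijectively to cubic maps $\Phi:V\to\wedge^2V$, by $\Phi(v)=v\wedge v^2$. For the table \eqref{table},
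$$\Phi(y_1M+y_2N)=(f_0y_1^3+f_1y_1^2y_2+f_2y_1y_2^2+f_3y_2^3)\,M\wedge N .$$
Let $\Phi_0$ be the cubic map of the field $\C(z)$, and give $z\wedge z^2$ the order 3. For $V\in Q^\circ$, let $F_V$ be the set of cubic maps $\Phi:V_K\to\wedge^2V_K$ such that
\begin{itemize}
\item[(i)] $\Phi(V)\subset\wedge^2V$;
\item[(ii)] the order of any value of the symmetric trilinear form of $\Phi-\Phi_0$ is less than the sum of the orders of its arguments.
\end{itemize}
In the basis $v_1,v_2$ these conditions say that the coefficients of $\Phi$ are polynomials satisfying \eqref{degs} for $m',l'$. Thus $F_V$ is an affine space of dimension
$$\frac{m'+l'}{3}+\Big\lfloor\frac{m'}{3}\Big\rfloor+\Big\lfloor\frac{l'}{3}\Big\rfloor+2=2h+3,$$
which does not depend on $V$.

Let $\rho$ be the characteristic polynomial of $\lambda$ on $V/V_0$. Then $\wedge^2V=\rho^{-1}\wedge^2V_0$, so the coefficients of $\rho\Phi$ in the fixed basis $z^m,z^l$ are polynomials. Condition (ii) bounds their degrees and fixes two leading coefficients, independently of $V$. Condition (i) says that the values of the trilinear form of $\rho\Phi$ on generators of $\rho V$ are divisible by $\rho^3$. These are linear equations that depend regularly on $V$, locally on $Q^\circ$. Since the dimension of their solution space is constant, the $F_V$ form an affine bundle $F$ over $Q^\circ$. Hence $F$ is irreducible, of dimension $2s+2h+3$.

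A point of $F$ gives a ring $B\subset\C((z^{-1}))$ of genus $h$. The preimage $\cE\subset B$ of $V_0$ has the orders $O_w$. Over the open subset of $F$ where $B$ is smooth, the non-special divisors form an irreducible family of relative dimension $h$. By \eqref{krich} this family maps regularly to $Z_h^{\rm sm}$.

The map is onto. Given a point of $Z_h^{\rm sm}$, identify a monic basis $M,N$ of $\cE/\C[\lambda]$ of orders $m,l$ with $z^m,z^l$. This identification preserves leading terms, so it turns $\cZ(L)$ into a point of $F$. The fibre of the map consists of the choices $N\mapsto N+\tau M$ with $3\deg\tau<l-m$. The set $Z_h^{\rm sm}$ is non-empty by Theorem \ref{lower} and Step 2. It is therefore irreducible, of dimension
$$2s+3h+3-\Big\lfloor\frac{l-m}{3}\Big\rfloor-1=m+\Big\lfloor\frac l3\Big\rfloor+1+h.$$

\smallskip
\emph{Step 4.} By Steps 2 and 3, the closed sets $Z_h$ are irreducible. They cover $\cN$, and $Z_h$ contains the non-empty open set $Z_h^\circ$, which misses the others. So they are the components.

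For each $j$, the number of orders of $\cZ(L)$ not exceeding $j$ is upper semicontinuous on $\cN$. Among the monoids with $h$ gaps that contain $O$, all these numbers are minimal for $O_h$. Since $O_h$ occurs on $Z_h^\circ$, it is the general monoid. Finally, if $\cZ(L)$ has the monoid $O_h$, then the constants $c_{ij}$ with $j\in O_h$ can be chosen freely in \eqref{nov}, and they determine the other constants. This gives the birational decomposition.
\end{proof}

The theorem also describes how the components meet: a solution lies on exactly $g_+-g_-+1$ of them, with consecutive numbers.

\section{Poisson bracket and separation of variables}

By Theorem \ref{main} it suffices to integrate the Novikov equations on $\cR=\cR_{m,l}$ with $l\le2m$. We assume $g\ge1$, since $Z_0$ is the affine space of solutions with constant coefficients.

For $k$ not divisible by 3, let $\phi_k$ be the monomial $\lambda^i$ or $\lambda^i\xi$ of order $l-3-k$. The exponent $i$ is non-negative exactly when $k$ is negative or is a gap of $O$. We write \eqref{curve}, normalized by \eqref{norm}, as
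\begin{equation}\label{split}
f=\hat f(\lambda,\xi;t)+\sum_{k\ \text{a gap}}H_k\phi_k ,
\end{equation}
where $t$ denotes all the other free coefficients of $f$. The $H_k$ and $t$ are first integrals of the Novikov equations.

Consider the linear $r$-matrix bracket \cite{RS}
\begin{equation}\label{bracket}
\{\tr C_1\Xi(\lambda),\ \tr C_2\Xi(\nu)\}=\tr\big([C_2,C_1]\,\Delta\big),\qquad \Delta=\frac{\Xi(\lambda)-\Xi(\nu)}{\lambda-\nu},
\end{equation}
where $C_1,C_2$ are constant matrices and the coefficients of $f_0$ are central. Multiplying by $f_0(\lambda)f_0(\nu)$, we see that it is polynomial in the coefficients of $f_0$ and $X$.

\begin{theorem}\label{ham}
Formula \eqref{bracket} defines a Poisson bracket on the ring of regular functions on $\cR$. The coefficients $t$ are Casimir functions, and the $g$ integrals $H_k$ commute. The Novikov equations are Hamiltonian: $F'=\{F,-H_1\}$ for any regular function $F$.
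\end{theorem}

\begin{proof}
The Hamiltonian vector field of $\tr C\Xi(\nu)$ is $\dot\Xi(\lambda)=[\Delta,C]$. It is traceless and has order less than $d$ at $\lambda=\infty$. It moves each residue in \eqref{lax} by conjugation. So it is tangent to the dense family \eqref{lax}, and $\cY$ is a Poisson subvariety. The bracket is $G$-invariant, so it descends to $\cR=\cY/G$.

Expand the eigenvalue of $\Xi$ as $\xi(z)=z^d+\sum_jI_jz^{-j-3}$. Let $\Pi(z)$ be the corresponding spectral projector, and let
$$\hat\Lambda=\sum_{z^3=\lambda}z\,\Pi(z)=\Lambda+\cdots$$
be the matrix of multiplication by $z$. From $\dd\xi=\tr\Pi\,\dd\Xi$ we get $3\,\dd I_j=\res_\nu\tr\hat\Lambda^j(\nu)\,\dd\Xi(\nu)$, where $\res_\nu$ is the coefficient of $\nu^{-1}$ at infinity. Since $\hat\Lambda$ commutes with $\Xi$,
\begin{equation}\label{flows}
\{\Xi(\lambda),3I_j\}=\Big[\Xi(\lambda),\ \res_\nu\frac{\hat\Lambda^j(\nu)}{\lambda-\nu}\Big]=[(\hat\Lambda^j)_+,\Xi(\lambda)],
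\end{equation}
where $+$ denotes the polynomial part in $\lambda$. Hence the $I_j$ commute with all coefficients of $f$. These coefficients are functions of $f_0$ and the $I_j$, so they commute with each other.

For $j\le0$ the matrix $(\hat\Lambda^j)_+$ is scalar or lies in the Lie algebra of $G$. So these $I_j$ are Casimir functions on $\cR$, as are the coefficients of $f_0$ and of $f_1=-\tr X$. We have $f_\xi=3z^l+\cdots$, and the monomials $\lambda^i,\lambda^i\xi$ have pairwise distinct orders. Therefore the terms of order greater than $l-3$ in the identity $f(z^3,\xi(z))=0$ express the remaining $t$, one after another, through these Casimir functions. The term of order $l-4$ shows that $H_1+3I_1$ is a Casimir function.

For the eigenfunction $\psi=\exp(xz)(1+O(z^{-1}))$, each component of $\Psi'-z\Psi$ has smaller order than the same component of $\Psi$. So $U-\hat\Lambda$ has negative order, and $U-\hat\Lambda_+$ lies in the Lie algebra of $G$. On $\cR$ the flow $\Xi'=[U,\Xi]$ thus coincides with \eqref{flows} for $j=1$.
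\end{proof}

In the variables \eqref{lax}, this flow is the polynomial system
\begin{equation}\label{dyn}
\varphi_i'=\hat\Lambda_+(a_i)\varphi_i,\qquad
\chi_i'=-\hat\Lambda_+(a_i)^T\chi_i,\qquad
\Xi_+'=[\hat\Lambda_+,\Xi_+]+\Big[E_{31},\sum_i\varphi_i\chi_i^T\Big]
\end{equation}
with arbitrary initial data. It is a passive form of the Novikov equations on the component of genus $g$.

At a general point of $\cR$ the spectral curve $\Gamma$ is smooth, and the divisor in \eqref{krich} is $\cD=P_1+\dots+P_g$ with $P_i=(\lambda_i,\xi_i)$. The $\lambda_i$ are distinct and are neither branch points nor roots of $f_0$. The differentials
$$\omega_k=\frac{\phi_k\,\dd\lambda}{f_\xi}=(z^{-k-1}+\cdots)\,\dd z$$
with $k$ negative or a gap are regular on $\Gamma\setminus\infty$. Indeed, they are regular where $\xi$ is finite because the curve is smooth. In the chart $\eta=1/\xi$ we have $f_\xi=-\xi\,\partial_\eta(\eta^3f)$ on the curve, and $\phi_k$ is at most linear in $\xi$.

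So the $\omega_k$ indexed by the gaps form a basis of holomorphic differentials. Since $\cD$ is non-special, the matrix $S_{ik}=\phi_k(P_i)$ is invertible. It plays the role of the St\"ackel matrix: the relations $f(\lambda_i,\xi_i)=0$ give
\begin{equation}\label{stackel}
H_k=-\sum_{i=1}^g(S^{-1})_{ki}\,\hat f(\lambda_i,\xi_i;t).
\end{equation}
We also put
$$R=\phi_{-1}+\sum_{k\ \text{a gap}}r_k\phi_k,\qquad r_k=-\sum_{i=1}^g(S^{-1})_{ki}\,\phi_{-1}(P_i),$$
so that $R(P_i)=0$ for all $i$.

\begin{theorem}\label{sov}
The coefficients $t$ and the unordered set of pairs $(\lambda_i,\xi_i)$ are birational coordinates on $\cR$, and
$$\{\xi_i,\lambda_j\}=\delta_{ij},\qquad\{\lambda_i,\lambda_j\}=\{\xi_i,\xi_j\}=0.$$
The general solution of the Novikov equations on $\cR$ is defined by
\begin{equation}\label{abel}
\sum_{i=1}^g\int^{P_i}\frac{\phi_k\,\dd\lambda}{f_\xi}=\beta_k-\delta_{k1}\,x,\qquad k\ \text{a gap},
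\end{equation}
with constant $\beta_k$. The coefficients of $L$ are read off from the expansion
\begin{equation}\label{pq}
\frac{R\,\dd\lambda}{f_\xi}=\Big(1+\frac p3\,z^{-2}+\frac{2q-p'}{3}\,z^{-3}+\cdots\Big)\dd z .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{stackel}, the coordinates determine $f$ and $\cD$, hence the point of $\cR$. Their number equals $\dim\cR$, so they are birational.

Let $v$ be a non-vanishing holomorphic eigenvector of $\Xi$ near $P_i\in\Gamma$. The normalized eigenvector $(1,\Psi_2,\Psi_3)^T$ has a simple pole at $P_i$, so the first component $v_1$ has a simple zero there. At $P_i$ there are therefore row vectors $\alpha_0,\alpha_1$ with
$$\alpha_0(\Xi-\xi_i)=0,\quad\alpha_0v=1,\qquad\alpha_1(\Xi-\xi_i)=(1,0,0),\quad\alpha_1v=0.$$
Put $b_j=\alpha_j\,\Xi_\lambda(\lambda_i)\,v$. Differentiating $(\Xi-\xi)v=0$ along $\Gamma$ gives $b_1=-\partial_\lambda v_1\ne0$. Differentiating the relations $(\Xi(\lambda_i)-\xi_i)v=0$, $v_1=0$ along $\cY$ gives
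\begin{equation}\label{theta}
\alpha_0\,(\dd\Xi)(\lambda_i)\,v=\dd\xi_i-b_0\,\dd\lambda_i,\qquad \alpha_1\,(\dd\Xi)(\lambda_i)\,v=-b_1\,\dd\lambda_i .
\end{equation}
So these two covectors span the same plane as $\dd\lambda_i,\dd\xi_i$.

Take such a covector with data $\alpha,v$ at $P_i$, and another one with data $\tilde\alpha,\tilde v$ at $P_j$. By \eqref{bracket}, their bracket is
$$(\tilde\alpha v)(\alpha\Delta\tilde v)-(\alpha\tilde v)(\tilde\alpha\Delta v).$$
Let $i\ne j$. Since $v_1=\tilde v_1=0$, we have $\alpha\Delta\tilde v=\kappa\,\alpha\tilde v$ and $\tilde\alpha\Delta v=\kappa\,\tilde\alpha v$ with $\kappa=(\xi_i-\xi_j)/(\lambda_i-\lambda_j)$. So the bracket vanishes. For $i=j$ we have $\Delta=\Xi_\lambda(\lambda_i)$, and the bracket of the two covectors \eqref{theta} equals $-b_1$. Computed from the right-hand sides, it equals $-b_1\{\xi_i,\lambda_i\}$. Hence $\{\xi_i,\lambda_i\}=1$.

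Taking the bracket of $\lambda_j$ with the relations $f(\lambda_i,\xi_i)=0$, we obtain $\{\lambda_j,H_k\}=(S^{-1})_{kj}f_\xi(P_j)$. By Theorem \ref{ham}, $\sum_j\phi_k(P_j)\lambda_j'/f_\xi(P_j)=-\delta_{k1}$. This is \eqref{abel}.

Finally, write $\Omega=R\,\dd\lambda/f_\xi=(1+\sigma_1z^{-1}+\sigma_2z^{-2}+\sigma_3z^{-3}+\cdots)\,\dd z$. The equation $L\psi=z^3\psi$ gives
$$\Psi_2=\frac{\psi'}{\psi}=z-\frac p3z^{-1}+\frac{p'-q}{3}z^{-2}+\cdots,\qquad
\Psi_3=\frac{\psi''}{\psi}=z^2-\frac{2p}{3}+\frac{p'-2q}{3}z^{-1}+\cdots.$$
Since $\Omega$ vanishes on $\cD$, the differentials $\Omega$, $\Psi_2\Omega$, $\Psi_3\Omega$ have no poles outside $\infty$. Their residues at $\infty$ are zero, which gives $\sigma_1=0$, $\sigma_2=p/3$, $\sigma_3=(2q-p')/3$.
\end{proof}

\begin{corollary}
For any orders $3,m,l$, every component $Z_h$ is rational. On a dense open subset of $Z_h$, the Novikov equations are a Liouville integrable system with $h$ degrees of freedom, separated on the spectral curve.
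\end{corollary}

\begin{proof}
Use the decomposition from Theorem \ref{main}, take the constants $c_{ij}$ as additional Casimir functions, and apply Theorems \ref{ham} and \ref{sov}. The symmetric power of $\C^2$ is rational: its coordinates are the coefficients of $\prod(\lambda-\lambda_i)$ and of the polynomial that interpolates the values $\xi_i$.
\end{proof}

We give two examples. In both $e=1$, and a shift $L\mapsto L+{\rm const}$ makes $f_0=\lambda$.

\medskip
\noindent{\bf Orders 3,4,5.} The components have dimensions $6,7,8$. If we discard the constant solutions and the shift of $L$, we are left with the families of \cite{SST}, with 6 and 7 parameters. On $Z_2$,
$$f=\lambda\xi^3-\frac{t_2}{3}\xi^2+(H_1-t_1\lambda)\xi-\lambda^2-t_3\lambda+H_2,\qquad R=\lambda+r_1\xi+r_2,$$
and \eqref{pq} gives $p=3r_1-t_1$, $q-\frac12p'=\frac32r_2-t_3$. The curve is quadratic in $\lambda$. Up to the normalization of $H_1,H_2$, it is the separation curve of \cite{SST}, in their variables $u=\xi$, $v=3\lambda$.

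Theorem \ref{main} explains the genus 1 family. At its general point, $L,M,N$ generate the whole ring of an elliptic curve, including an operator of order 2. Such a solution is not a limit of genus 2 solutions. The limits are exactly the solutions for which the $\C[L]$-span of $1,M,N$ is a ring. An example is the ring of functions on an elliptic curve that take equal values at two points of one fibre of $\lambda$.

\medskip
\noindent{\bf Orders 3,5,7.} The gaps are $1,2,4$, and the four components have dimensions $8,9,10,11$. On $Z_3$ the variables separate on the plane quartic
$$\lambda\xi^3+t_1\xi^2+(t_2\lambda^2+t_3\lambda+H_2)\,\xi-\lambda^3+t_4\lambda^2+H_1\lambda+H_4=0 .$$
Here $\phi_1=\lambda$, $\phi_2=\xi$, $\phi_4=1$, and $R=\lambda\xi+r_1\lambda+r_2\xi+r_4$ is the conic of this form through $P_1,P_2,P_3$. Substituting
$$\xi=z^2-\frac{t_2}{3}z+\Big(\frac{t_2^3}{81}-\frac{t_4}{3}\Big)z^{-1}+\cdots$$
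into \eqref{pq}, we obtain
$$p=3r_1-\frac{t_2^2}{3},\qquad q-\frac{p'}{2}=\frac32r_2+\frac12t_2r_1-\frac{2}{27}t_2^3+\frac12t_4 .$$

\section{Conclusion}

For a third order operator, the Novikov equations of any monoid with $g$ gaps have one irreducible family of solutions in each genus $0,\dots,g$. Each family is rational and is integrated by separation of variables. The two cases found in \cite{SST} are the non-constant families for the monoid generated by 3,4,5.

For operators of order $n\ge4$ our results are partial. Theorem \ref{lower} gives at least $g+1$ components, but we do not determine their number. Proposition \ref{ordinary} shows that rational coordinates like those of Theorem \ref{sov} cannot exist for all monoids. We have also left aside the question of whether the equations \eqref{nov} generate a radical ideal.

\begin{thebibliography}{99}

\bibitem{AHH} M.~R. Adams, J. Harnad, J. Hurtubise, Darboux coordinates and Liouville--Arnold integration in loop algebras, Comm. Math. Phys. 155 (1993), 385--413.

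\bibitem{AR} M. Antonowicz, S. Rauch-Wojciechowski, Soliton hierarchies with sources and Lax representation for restricted flows, Inverse Problems 9 (1993), 201--215.

\bibitem{BS} J. Bernatska, T. Skrypnyk, Algebro-geometric integration of the Boussinesq hierarchy, arXiv:2507.19179.

\bibitem{Bh} M. Bhargava, Higher composition laws II, Ann. of Math. 159 (2004), 865--886.

\bibitem{DGU} R. Dickson, F. Gesztesy, K. Unterkofler, Algebro-geometric solutions of the Boussinesq hierarchy, Rev. Math. Phys. 11 (1999), 823--879.

\bibitem{Dr} V.~G. Drinfeld, Commutative subrings of certain noncommutative rings, Funct. Anal. Appl. 11 (1977), 9--12.

\bibitem{EH} D. Eisenbud, J. Harris, The Kodaira dimension of the moduli space of curves of genus $\ge23$, Invent. Math. 90 (1987), 359--387.

\bibitem{FMT} G. Falqui, F. Magri, G. Tondo, Reduction of bihamiltonian systems and separation of variables: an example from the Boussinesq hierarchy, arXiv:solv-int/9906009.

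\bibitem{HM} J. Harris, D. Mumford, On the Kodaira dimension of the moduli space of curves, Invent. Math. 67 (1982), 23--86.

\bibitem{JR} A. Jim\'enez-Pastor, S.~L. Rueda, Effective computation of centralizers of ODOs, arXiv:2505.01289.

\bibitem{KMP} J. Komeda, S. Matsutani, E. Previato, The sigma function for trigonal cyclic curves, arXiv:1712.00694.

\bibitem{Kr} I.~M. Krichever, Integration of nonlinear equations by the methods of algebraic geometry, Funct. Anal. Appl. 11 (1977), 12--26.

\bibitem{Mir} R. Miranda, Triple covers in algebraic geometry, Amer. J. Math. 107 (1985), 1123--1158.

\bibitem{Mul} M. Mulase, Category of vector bundles on algebraic curves and infinite dimensional Grassmannians, Internat. J. Math. 1 (1990), 293--342.

\bibitem{Mum} D. Mumford, An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 115--153.

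\bibitem{RS} A.~G. Reyman, M.~A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in: Dynamical Systems VII, Springer, 1994.

\bibitem{RZ} S.~L. Rueda, M.-A. Zurro, Computing defining ideals of space spectral curves for algebro-geometric third order ODOs, arXiv:2311.09988.

\bibitem{SST} G.~B. Shabat, V.~V. Sokolov, A.~V. Tsiganov, Novikov equations for commuting differential operators of orders 3,4,5, arXiv:2507.14978.

\bibitem{Skl} E.~K. Sklyanin, Separation of variables in the classical integrable $SL(3)$ magnetic chain, Comm. Math. Phys. 150 (1992), 181--191.

\bibitem{Wood} M.~M. Wood, Rings and ideals parameterized by binary $n$-ic forms, J. London Math. Soc. 83 (2011), 208--231.

\bibitem{Zh} Z. Zhou, On algebro-geometric solutions to the Gelfand--Dickey hierarchy, arXiv:2603.07636.

\end{thebibliography}

\end{document}
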